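\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Smoothed Complexity of Voronoi Diagrams of Lines and Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euclidean Voronoi diagram of $n$ lines whose coordinates are perturbed by Gaussian noise of standard deviation $\sigma$. The original lines meet the unit ball and are otherwise arbitrary. In $\R^3$, we show that the largest possible expected complexity is $\Theta(n^{3/2}/\sqrt\sigma)$ for $n^{-1+\eps}\le\sigma\le1$, and $O(n^{2+\eps})$ for $1/n\le\sigma\le1$. Thus the near-quadratic bound conjectured for this diagram holds in expectation for every input, after a perturbation of size $1/n$. More generally, for $k$-flats in $\R^d$ with $1\le k\le d-2$, the largest expected number of vertices is $\Theta(n^{d/(d-k)}\sigma^{-k(d-k-1)/(d-k)})$, down to polynomially small $\sigma$. The proof separates the empty tangent balls by size. Those smaller than the noise are charged either to one flat or to $k+1$ flats that nearly meet. The others are counted by covering a convex set in the space of balls. The bounds concern the whole diagram, including the vertices far from the unit ball.
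\end{abstract}

\section{Introduction}

The Voronoi diagram of a set of sites records, for every point of space, which sites are closest to it. Its size is a lower bound on the cost of any algorithm that builds it. This paper concerns that size when the sites are lines, or flats of higher dimension, and the distance is Euclidean.

For $n$ points in $\R^d$, the worst-case complexity is $\Theta(n^{\lceil d/2\rceil})$~\cite{Klee}. For $n$ lines in $\R^3$, it is conjectured to be nearly quadratic, and this is one of the classical problems of computational geometry~\cite{MO}. The published bounds are $\Omega(n^2)$~\cite{Aronov} and $O(n^{3+\eps})$~\cite{Sharir}. In $\R^d$, Sharir's theorem on lower envelopes gives $O(n^{d+\eps})$ for flats of any dimension. The lower bounds are $\Omega(n^{\lceil 2d/3\rceil})$ for lines~\cite{Glisse} and $\Omega(n^{d-1})$ for $(d-2)$-flats~\cite{Aronov}. Near-quadratic bounds in $\R^3$ are available for polyhedral distances~\cite{CKSTW}, and for special families such as lines with a fixed number of orientations~\cite{KS} or lines from one ruling of a quadric~\cite{PH}.

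Diagrams with very few sites are understood in detail. Everett et al.~\cite{ELLS} described the diagram of three lines in $\R^3$. Papadopoulou and Wang~\cite{PW} studied four lines, and expressed the numbers of edges and faces for $n$ lines in terms of the number of vertices.

Random inputs are much simpler than the worst case. Dwyer~\cite{Dwyer} proved that $n$ independent $k$-flats, uniformly distributed among those meeting the unit ball, have a diagram of expected complexity $\Theta(n^{d/(d-k)})$. This is the earlier result closest to ours. It does not apply to structured inputs, such as lines lying near a plane or a quadric, which are the inputs behind the quadratic lower bounds. \emph{Smoothed analysis}, introduced by Spielman and Teng~\cite{ST}, covers such inputs: an adversary chooses the sites, and a small random perturbation is then applied. Devillers, Glisse, Goaoc and Thomasse~\cite{DGGT} carried out this analysis for convex hulls of points.

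\paragraph{Contribution.}
We determine the smoothed complexity of Voronoi diagrams of lines and flats. Fix $d\ge3$ and $1\le k\le d-2$. A $k$-flat meeting the unit ball has the form $a+E$, where $E$ is a linear subspace, $a\in E^\perp$ and $|a|\le1$. For $0<\sigma\le1$, its \emph{$\sigma$-perturbation} is the flat
\[
\{\,t+a+\sigma(G+Ht)\mid t\in E\,\},
\]
where $G\in E^\perp$ and $H:E\to E^\perp$ have independent standard Gaussian entries in orthonormal bases. For a line in $\R^3$, this adds noise to its two position coordinates and its two slope coordinates. Different flats are perturbed independently. The \emph{smoothed} value of a quantity is the supremum of its expectation over all lists of $n$ flats meeting the unit ball. Throughout, $\eps>0$ is an arbitrary constant.

\begin{theorem}\label{thm:lines}
The smoothed complexity of the Voronoi diagram of $n$ lines in $\R^3$ is
\[
O\bigl(n^{3/2}/\sqrt\sigma+n^{1+\eps}/\sigma\bigr).
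\]
It is $\Theta(n^{3/2}/\sqrt\sigma)$ for $\sigma\ge n^{-1+\eps}$, and $O(n^{2+\eps})$ for $\sigma\ge1/n$.
\end{theorem}

For general $d$ and $k$, put
\[
m=k(d-k-1),\qquad M=n^{d/(d-k)}\,\sigma^{-m/(d-k)} .
\]

\begin{theorem}\label{thm:flats}
The smoothed number of vertices of the Voronoi diagram of $n$ $k$-flats in $\R^d$ is
\[
O\Bigl(M+\min\bigl\{\,n^{1+\eps}\sigma^{-\max\{k,(d-1)/2\}},\ \sigma^{-d}\log^{O(1)}n\,\bigr\}\Bigr).
\]
It is $\Omega(M)$ for $\sigma\ge C_0/n$, where $C_0$ depends only on $d$. Consequently, it is $\Theta(M)$ for $\sigma\ge n^{-1/(d-k)}$. If $2k\ge d-1$, it is $\Theta(M)$ for all $\sigma\ge n^{-1+\eps}$.
\end{theorem}

Table~\ref{table} lists some special cases. These theorems do not settle the worst-case problem, since the bounds deteriorate as $\sigma\to0$.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
\hline
Sites & Worst case~\cite{Aronov,Glisse,Sharir} & $\sigma=1/n$ & $\sigma$ constant\\
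\hline
lines in $\R^3$ & $\Omega(n^2)$, $O(n^{3+\eps})$ & $O(n^{2+\eps})$ & $\Theta(n^{3/2})$\\
lines in $\R^d$ & $\Omega(n^{\lceil2d/3\rceil})$, $O(n^{d+\eps})$ & $O(n^{(d+1)/2+\eps})$ & $\Theta(n^{d/(d-1)})$\\
$(d-2)$-flats in $\R^d$ & $\Omega(n^{d-1})$, $O(n^{d+\eps})$ & $O(n^{d-1+\eps})$ & $\Theta(n^{d/2})$\\
\hline
\end{tabular}
\caption{Earlier worst-case bounds, and the smoothed vertex counts of Theorem~\ref{thm:flats}.}\label{table}
\end{table}

A vertex is the center of an empty ball tangent to $d+1$ flats. We group the possible balls so that a flat likely to touch one ball of a group is almost as likely to pierce all of them. Such a group contributes few vertices. This principle comes from economic cap coverings~\cite{BL} and the witness--collector technique~\cite{DGGT}; our task is to find few enough groups.

For balls smaller than the noise, we let the groups depend on some of the perturbed flats. Conditioning on one flat gives a bound that decreases with the radius, and conditioning on $k+1$ flats gives a bound that increases with it. The two bounds meet at $M$ (Section~\ref{sec:small}). For larger balls, we use the convexity of the set of empty balls (Section~\ref{sec:large}).

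\section{Preliminaries}\label{sec:prelim}

We write $d(x,F)$ for the distance from a point to a set, $B(x,r)$ for a closed ball, and $\omega(x)=1+|x|$. Matrices carry the Frobenius norm. The notation $X\lesssim Y$ means $X=O(Y)$, and all implied constants depend only on $d$ and $\eps$. We assume that $n$ is sufficiently large.

A ball is \emph{empty} if no flat meets its interior. A \emph{vertex} is the center of an empty ball tangent to $d+1$ flats, which are said to \emph{define} it. We use three known results.

\begin{enumerate}
\item[(K1)] The lower envelope of $n$ polynomials of bounded degree in $d$ variables has complexity $O(n^{d+\eps})$~\cite{Sharir}. Applied to squared distances, this bounds the Voronoi diagram of $n$ flats.
\item[(K2)] Let $X\subset\R^J$ be a semialgebraic set of bounded description complexity and codimension at least $c$, where $J$ is bounded. For $R\ge1$ and $\eta>0$, the points of $B(0,R)$ within distance $\eta$ of $X$ have volume $O(R^J\eta^c)$~\cite{Wongkew,YC}. The constant does not depend on the coefficients defining $X$.
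\item[(K3)] If the Voronoi diagram of $n\ge3$ generic lines in $\R^3$ has $V$ vertices, then it has $2V+2n-2$ edges, $V+3n-3$ faces and $n$ cells~\cite[Section~3]{PW}.
\end{enumerate}

\subsection{Coordinates for perturbed flats}

Fix an unperturbed flat $a+E$. Decompose $x\in\R^d$ as $x^\parallel+x^\perp\in E\oplus E^\perp$, and let $\hat x=(1,x^\parallel)$. We collect the noise in one matrix $\Gamma=(G,H)$ with $N=(k+1)(d-k)$ entries. The perturbed flat $F(\Gamma)$ is the zero set of the affine map
\[
\varphi_\Gamma(x)=x^\perp-a-\sigma\Gamma\hat x\ \in E^\perp .
\]
For the $i$-th flat we write $\Gamma_i$, $F_i$ and $\varphi_i$, and we write $F_i(\Gamma)$ when its matrix is replaced by $\Gamma$. The next lemma says that near a point $x$, the noise moves a flat by roughly $\sigma\omega(x)$.

\begin{lemma}\label{lem:coords}
Let $s\ge\max\{2,|\Gamma|\}$ and $x\in\R^d$.
\begin{enumerate}
\item We have $d(x,F(\Gamma))\le|\varphi_\Gamma(x)|$. The map $\varphi_\Gamma$ is $2s$-Lipschitz, and $|\varphi_\Gamma(0)|\le2s$.
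\item For every $\Gamma'$, we have $|\varphi_\Gamma(x)-\varphi_{\Gamma'}(x)|\le\sigma\omega(x)|\Gamma-\Gamma'|$.
\item If $|\varphi_\Gamma(x)|\le\omega(x)/2$, there is $\Gamma'$ with $x\in F(\Gamma')$ and $|\Gamma'-\Gamma|\le 6s|\varphi_\Gamma(x)|/(\sigma\omega(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x-\varphi_\Gamma(x)$ lies on $F(\Gamma)$. The rest of items 1 and 2 follows from the definition and $|\hat x|\le\omega(x)$. For item 3, note that
\[
\omega(x)\le1+|x^\parallel|+|a|+s|\hat x|+|\varphi_\Gamma(x)|\le3s|\hat x|+\omega(x)/2,
\]
so $|\hat x|\ge\omega(x)/(6s)$. Take $\Gamma'=\Gamma+\varphi_\Gamma(x)\hat x^{\mathsf T}/(\sigma|\hat x|^2)$.
\end{proof}

Balls have $d+1$ parameters, and tangency to a given ball is a nontrivial algebraic condition on $\Gamma$. By counting dimensions, almost surely any $d+1$ perturbed flats have no common point and only finitely many common tangent balls, and no ball is tangent to $d+2$ flats. A finite semialgebraic set of bounded complexity has bounded size, so any $d+1$ flats define $O(1)$ vertices.

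In particular, there are $O(n^{d+1})$ vertices. The upper bound in Theorem~\ref{thm:flats} is therefore trivial for $\sigma<n^{-d-1}$, and we assume $\sigma\ge n^{-d-1}$ from now on.

Let $L$ be the smallest power of two that is at least $\log n$. An outcome $(\Gamma_1,\dots,\Gamma_n)$ is \emph{regular} if $|\Gamma_i|\le L$ for all $i$. Irregular outcomes have probability $O(ne^{-L^2/4})$, so they contribute $O(1)$ to the expected number of vertices.

\section{Some probabilistic and convex-geometric results}\label{sec:tools}

We begin with the counting principle mentioned in the introduction. In its applications, $A_i$ contains the matrices for which the $i$-th flat could define a vertex in a given group. The set $W_i$ contains matrices for which it rules out all such vertices.

\begin{lemma}\label{lem:witness}
Let $s\ge2$ and $0<\eta\le\theta\le1/s$. For each $i$ in a set $I$, let $A_i$ and $W_i$ be sets of matrices. Assume that every $\Gamma\in A_i$ has norm at most $s$ and lies within distance $\theta$ of the center of a closed ball of radius $\eta$ contained in $W_i$. Then, for $0\le j\le d+1$, the expected number of $j$-element sets $J\subseteq I$ such that
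\[
\Gamma_i\in A_i\ \text{ for all } i\in J,\qquad \Gamma_i\notin W_i\ \text{ for all } i\in I\setminus J
\]
is $O((\theta/\eta)^{Nj})$.
\end{lemma}

\begin{proof}
Tile $\R^N$ by cubes of diameter $\eta$. Let $A_i^+$ be the union of the cubes meeting $A_i$, and $W_i^-$ the union of the cubes contained in $W_i$. Using these sets can only increase the count.

By assumption, each cube of $A_i^+$ can be assigned to a cube of $W_i^-$ at distance at most $\theta$. The Gaussian density varies by a factor $e^{O(s\theta)}=O(1)$ over the two cubes, and each cube is assigned $O((\theta/\eta)^N)$ times. Hence $\Pr[\Gamma_i\in A_i^+]\le Kw_i$, where $w_i=\Pr[\Gamma_i\in W_i^-]$ and $K\lesssim(\theta/\eta)^N$.

Let $w=\sum_{i\in I}w_i$. By independence, the expected count is at most
\[
\sum_{|J|=j}\ \prod_{i\in J}Kw_i\prod_{i\in I\setminus J}(1-w_i)\ \le\ K^j\,\frac{w^j}{j!}\,e^{j-w}\ \le\ (eK)^j.\qedhere
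\]
\end{proof}

We will use twice the following consequence of John's theorem: for $0<\eta\le1$, a bounded convex set $Z\subset\R^D$ can be covered by $O(\eta^{-D})$ translates of $\eta Z$.

The next lemma is a form of the known coverings by Macbeath regions; see Abdelkader and Mount~\cite{AM}. We include a proof, which uses the offset-surface device of Dudley~\cite{Dudley}.

\begin{lemma}\label{lem:cover}
Let $K\subset\R^D$ be compact and convex, with $D\ge2$ fixed, and let $\delta,\kappa\in(0,1]$. Then $K$ can be partitioned into $O(\kappa^{-D}\delta^{-(D-1)/2})$ pieces with the following property. If $g$ is an affine function with $0\le g\le1$ on $K$, and $y,y'$ lie in the same piece, then
\[
|g(y')-g(y)|\le\kappa\,(g(y)+\delta).
\]
\end{lemma}

\begin{proof}
We treat the case where $K$ has interior points; otherwise we work in its affine hull, which only lowers the bound. After an affine map, $B(0,1)\subseteq K\subseteq B(0,D)$. Let $K'=K+B(0,\delta)$, and let $\mathcal C$ be the cone of affine functions that are nonnegative on $K'$. A function $g$ as in the statement has gradient of norm at most $1$, so $g+\delta\in\mathcal C$.

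For $y\in K$, the set $\{f\in\mathcal C\mid f(y)=1\}$ is a $D$-dimensional convex body. Let $f_y$ be its centroid. By the Minkowski--Radon inequality, the body contains $f_y+(f_y-f)/D$ whenever it contains $f$. Consequently,
\begin{equation}\label{eq:centroid}
f(y')\le(D+1)\,f_y(y')\,f(y)\qquad\text{for all } f\in\mathcal C,\ y'\in K .
\end{equation}

We first form $O(\delta^{-(D-1)/2})$ groups such that $f_y(y')=O(1)$ for $y,y'$ in the same group. Put $\tau_y=1/|\nabla f_y|\in[\delta,\infty]$. The points with $\tau_y\ge1/2$ form one group. For the other points, write
\[
f_y(y')=1+\nu_y\cdot(y-y')/\tau_y
\]
with a unit vector $\nu_y$, and consider those with $\tau\le\tau_y<2\tau$, where $\tau\le1/4$ is a power of two. Since $f_y\ge0$ on $K'$, the point $y+\nu_y$ lies within distance $2\tau$ of the boundary of $K'+B(0,1)$. These points therefore occupy $O(\tau^{-(D-1)/2})$ cubes of a grid of side $\sqrt\tau$. We form one group for each cube. If $y,y'$ are in the same group, then
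\[
\nu_y\cdot(y-y')+\nu_{y'}\cdot(y'-y)=(\nu_y-\nu_{y'})\cdot(y-y')\le\tfrac14\,|(y+\nu_y)-(y'+\nu_{y'})|^2\lesssim\tau .
\]
Each term on the left is at least $-2\tau$, so each is $O(\tau)$ and $f_y(y')=O(1)$. Summing over $\tau\ge\delta/2$ gives the stated number of groups.

Let $Z$ be the convex hull of a group. By~\eqref{eq:centroid}, $\sup_Zf\le C\inf_Zf$ for all $f\in\mathcal C$, where $C\ge1$ is a constant. Split the group using $O(\kappa^{-D})$ translates of $(\kappa/C)Z$ that cover $Z$. Two points of one part satisfy $|f(y')-f(y)|\le(\kappa/C)\sup_Zf\le\kappa f(y)$. Take $f=g+\delta$.
\end{proof}

We now dispose of the vertices that are extremely far away. Let $R=n^{4d+5}$, and call a vertex $x$ \emph{remote} if $|x|\ge R$.

\begin{lemma}\label{lem:remote}
Remote vertices of regular outcomes contribute $O(1)$ to the expected number of vertices.
\end{lemma}

\begin{proof}
Fix $d+1$ indices. Let $X$ be the set of tuples of matrices for which the direction spaces of the $d+1$ flats make equal angles with some unit vector. The vector and the common angle have $d$ parameters. Once they are fixed, each of the $d+1$ matrices satisfies a nontrivial algebraic condition. Hence $X$ has codimension at least $1$.

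Suppose that these flats define a remote vertex $x$ in a regular outcome. Each flat passes within distance $2L$ of the origin. The distances from $x$ to their direction spaces thus differ by at most $4L$, and the corresponding angles differ by $O(\sqrt{L/R})$. We can equalize the angles by rotating each direction space through an angle $O(\sqrt{L/R})$. A direction space is the graph of the matrix $\sigma H$, of norm at most $L$, so the rotation changes $\sigma H$ by $O(L^2\sqrt{L/R})$. The tuple is therefore within distance $O(L^3R^{-1/2}/\sigma)$ of $X$.

By (K2), this has probability at most $L^{O(1)}R^{-1/2}/\sigma=O(n^{-d-1})$. Sum over all choices of indices.
\end{proof}

The remaining vertices are classified by two scales.

\begin{definition}\label{def:type}
The \emph{type} of a ball $B=B(x,r)$ is the pair $(T,\rho)$ of integer powers of two with
\[
T\le1+d(0,B)<2T,\qquad\rho\le r<2\rho .
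\]
The type is \emph{small} if $\rho\le\sigma T/L^5$, and \emph{large} otherwise. A vertex has the type of its empty tangent ball.
\end{definition}

Every point $p$ of a ball of type $(T,\rho)$ satisfies
\begin{equation}\label{eq:omega}
T\le\omega(p)\le2T+4\rho .
\end{equation}
For vertices that are not remote, $T$ takes $O(\log n)$ values.

\section{Small vertices}\label{sec:small}

In this section we fix a small type $(T,\rho)$ and put $\xi=\rho/T$. The \emph{weight} of a vertex is the smallest power of two $s\ge2$ such that $|\Gamma_i|\le s$ for all its defining flats. Its \emph{leading flat} is a defining flat for which $|\Gamma_i|$ is largest. We only consider weights $s\le L$. By~\eqref{eq:omega} and Lemma~\ref{lem:coords}, a vertex $x$ of type $(T,\rho)$ and weight $s$ satisfies
\begin{equation}\label{eq:small}
T\le\omega(x)\le3T,\qquad|\varphi_i(x)|\le4s\rho\quad\text{for all its defining flats.}
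\end{equation}

If $s>2$, the matrix of the leading flat has norm greater than $s/2$. Thus, for every $s$, it lies in a part of $B(0,s)$ where the Gaussian density is $O(e^{-s^2/8})$. This decay will absorb all factors $s^{O(1)}$.

The following local bound is insensitive to the shape of the region, which may be long and thin.

\begin{lemma}\label{lem:local}
Let $Z\subseteq B(0,3T)$ be convex, and let $1\le\lambda\lesssim s^2$. Condition on the matrices of at most $d+1$ given flats. Consider the vertices in $Z$ of type $(T,\rho)$ and weight $s$ whose defining flats include the given ones and all satisfy $|\varphi_i|\le\lambda\rho$ throughout $Z$. The conditional expected number of such vertices is at most $s^{O(1)}$.
\end{lemma}

\begin{proof}
Cover $Z$ by $s^{O(1)}$ translates of $Z/(100s\lambda)$, and let $Z'$ be the intersection of $Z$ with one of them. By~\eqref{eq:small}, we may assume that $Z'$ contains a point $z$ with $\omega(z)\ge T$. For each flat that is not given, define
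\[
A_i=\{\Gamma: |\Gamma|\le s,\ |\varphi_\Gamma|\le\lambda\rho\text{ on }Z\},\qquad
W_i=\{\Gamma: |\varphi_\Gamma|<\rho\text{ on }Z'\}.
\]
If $\Gamma_i\in W_i$, then no ball centered in $Z'$ with radius at least $\rho$ is empty.

Let $\Gamma\in A_i$. Since the type is small, $\lambda\rho\le T/2$, and $\theta=6s\lambda\rho/(\sigma T)$ is at most $1/s$. Lemma~\ref{lem:coords}(3) gives a matrix $\Gamma'$ within distance $\theta$ of $\Gamma$ such that $\varphi_{\Gamma'}(z)=0$. On $Z$ we have $\omega\le4T$, and hence
\[
|\varphi_{\Gamma'}|\le\lambda\rho+4\sigma T\theta\le25s\lambda\rho .
\]
The map $\varphi_{\Gamma'}$ is affine and $Z'-z\subseteq(Z-Z)/(100s\lambda)$, so $|\varphi_{\Gamma'}|\le\rho/2$ on $Z'$. By Lemma~\ref{lem:coords}(2), the ball of radius $\eta=\rho/(16\sigma T)$ around $\Gamma'$ lies in $W_i$.

Since $\theta/\eta=96s\lambda$, Lemma~\ref{lem:witness} bounds the expected number of the vertices in $Z'$ by $s^{O(1)}$.
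\end{proof}

\subsection{Charging one flat}

Let $V(T,\rho)$ be the expected number of vertices of type $(T,\rho)$ and weight at most $L$. Our first bound spreads these vertices along their leading flats. Far from the origin, all flats through a point are nearly parallel to the radial direction, so we can use regions stretched in that direction.

\begin{lemma}\label{lem:one}
$V(T,\rho)\lesssim n\,(\xi^{-k}/T+\xi^{1-k})$.
\end{lemma}

\begin{proof}
Let $h=\min\{\rho,1/2\}$. For $z\in\R^d$, define the convex set
\[
Z(z)=\{(1+t)z+v: |t|\le h,\ |v|\le\rho\}\cap B(0,3T).
\]
Let $x\in Z(z)$ be a vertex of type $(T,\rho)$ and weight $s$. For each of its defining flats,
\[
\varphi_i((1+t)z+v)=(1+t)\varphi_i(z)-t\varphi_i(0)+D\varphi_i(v),
\]
where $D\varphi_i$ is the linear part of $\varphi_i$. Each of the last two terms has norm at most $2s\rho$. By~\eqref{eq:small}, we obtain $|\varphi_i(z)|\le16s\rho$, and then $|\varphi_i|\le28s\rho$ throughout $Z(z)$. Moreover, $|z|\le8T$.

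Fix $s$, fix the index of the leading flat, say $0$, and condition on $\Gamma_0$. All the points $z$ above lie in
\[
U=\{z: |z|\le8T,\ |\varphi_0(z)|\le16s\rho\},
\]
which has volume $O(T^k(s\rho)^{d-k})$. For each $z\in U$, Lemma~\ref{lem:local} bounds the expected number of our vertices in $Z(z)$ by $s^{O(1)}$.

Conversely, for a vertex $x$, the set $\{z\mid x\in Z(z)\}$ contains the balls of radius $2\rho/3$ centered at $x/(1+t)$, for $|t|\le h$. Its volume is at least a constant times $\rho^{d-1}(\rho+h|x|)\ge\rho^{d-1}hT$. Integrating over $z\in U$, the conditional expected number of our vertices is at most
\[
s^{O(1)}\,\frac{T^k\rho^{d-k}}{\rho^{d-1}hT}=s^{O(1)}\,\frac{\xi^{1-k}}h .
\]
The probability that $\Gamma_0$ has a norm compatible with leading a vertex of weight $s$ is at most $s^{O(1)}e^{-s^2/8}$. Sum over $s$ and over the $n$ choices of the leading flat, and use $1/h\le2+1/(\xi T)$.
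\end{proof}

\subsection{Charging $k+1$ flats}

For very small radii, we use the fact that $k+1$ perturbed flats rarely pass close to a common point. Flats that nearly meet may stay close over a large region. We handle this by choosing the $k+1$ flats so that the other defining flats stay close over the same region.

\begin{lemma}\label{lem:many}
$V(T,\rho)\lesssim n^{k+1}(\xi/\sigma)^m$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of type $(T,\rho)$ and weight $s$, with leading flat $F_0$. Let $E'$ be the direction space of $F_0$. Restrict to $E'$ the coordinates of the maps $D\varphi_j$, for all defining flats $F_j$. Among the resulting linear forms, choose a basis of their span with maximum volume. By Cramer's rule, each of the forms is a combination of the basis with coefficients in $[-1,1]$.

The basis has at most $k$ elements. Choose $k$ defining flats other than $F_0$ that supply all of them, and relabel these as $F_1,\dots,F_k$. We charge $x$ to $(F_0,\dots,F_k)$. By~\eqref{eq:small}, $x$ lies in the convex set
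\[
Z=\{y\in B(0,3T): |\varphi_i(y)|\le4s\rho\text{ for }0\le i\le k\}.
\]

We claim that every defining flat satisfies $|\varphi_j|\lesssim s^2\rho$ on $Z$. Let $y\in Z$ and $v=y-x$, so that $|D\varphi_i(v)|\le8s\rho$ for $i\le k$. The map $D\varphi_0$ is a projection with kernel $E'$. Hence $v'=v-D\varphi_0(v)$ lies in $E'$, and $|v-v'|\le8s\rho$. It follows that $|D\varphi_i(v')|\lesssim s^2\rho$ for $i\le k$. By the choice of the basis, the same holds for every defining flat. Since $\varphi_j(y)=\varphi_j(x)+D\varphi_j(v')+D\varphi_j(v-v')$, the claim follows.

Now fix $s$ and the $k+1$ indices, and condition on $\Gamma_0,\dots,\Gamma_k$. This determines $Z$. By Lemma~\ref{lem:local}, the expected charge to these flats is at most $s^{O(1)}$.

It remains to bound the probability that $\Gamma_0,\dots,\Gamma_k$ permit any charge. Let $X$ be the set of tuples of $k+1$ matrices whose flats have a common point. Passing through a given point imposes $d-k$ independent linear conditions on each matrix. Thus $X$ has codimension at least $(k+1)(d-k)-d=m$. If a vertex $x$ is charged, then Lemma~\ref{lem:coords}(3), applied at $x$ to each of the $k+1$ flats, puts the tuple within distance $O(s^2\xi/\sigma)$ of $X$. By (K2) and the bound on the Gaussian density, the probability is at most $s^{O(1)}e^{-s^2/8}(\xi/\sigma)^m$. Sum over $s$ and over the choices of indices.
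\end{proof}

\begin{corollary}\label{cor:small}
Small, non-remote vertices of regular outcomes contribute $O(M)$ to the expected number of vertices.
\end{corollary}

\begin{proof}
Define
\begin{equation}\label{eq:xi0}
\xi_0=(\sigma^{d-k-1}/n)^{1/(d-k)},\qquad\text{so that}\qquad M=n\xi_0^{-k}=n^{k+1}(\xi_0/\sigma)^m .
\end{equation}
With $u=\xi/\xi_0$, Lemmas~\ref{lem:one} and~\ref{lem:many} give
\[
V(T,\rho)\lesssim M\min\{u^m,\,u^{-k}/T\}+M\min\{u^m,\,\xi_0u^{1-k}\}.
\]
For fixed $T$, the values of $u$ form a geometric progression bounded above by $1/\xi_0$. The first minimum sums to $O(T^{-m/(m+k)})$, and hence to $O(1)$ over all $T$.

The second minimum is at most $\xi_0^{m/(m+k-1)}$. Its terms with $u\le\xi_0$ sum to $O(\xi_0^m)$, and there are $O(\log n)$ other terms. Over the $O(\log n)$ values of $T$, its sum is $O(\xi_0^{m/(m+k-1)}\log^2n)$. This is $O(1)$, because $\xi_0\le n^{-1/(d-k)}$.
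\end{proof}

\section{Large vertices and the tight bound}\label{sec:large}

\subsection{Grouping the empty balls}

Fix a large type $(T,\rho)$, and put $\Lambda=\min\{1,\rho/T\}$. Then $\sigma/L^5\le\Lambda\le1$. Considering the cases $\rho\ge T$ and $\rho<T$ in~\eqref{eq:omega}, we see that every point $p$ of a ball of this type satisfies
\begin{equation}\label{eq:noise}
\sigma\omega(p)\le6L^5\rho .
\end{equation}

Fix a cube $Q$ of a grid of side $\rho$. Let $\mathcal B$ be the set of balls of type $(T,\rho)$, centered in $Q$, that are empty in at least one regular outcome. This set is not random. We represent $B(x,r)$ by the point $y=(x,|x|^2-r^2)\in\R^{d+1}$, and let $K$ be the closed convex hull of the points representing $\mathcal B$. For $p\in\R^d$, the power
\[
g_p(y)=|p-x|^2-r^2
\]
is an affine function of $y$. It is negative exactly when $p$ is interior to the ball.

Call $p$ \emph{relevant} if it lies in some ball of $\mathcal B$ and on some flat $F_i(\Gamma)$ with $|\Gamma|\le2L$.

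\begin{lemma}\label{lem:power}
There is a constant $C\ge12$ such that, for every relevant point $p$,
\[
-CL\sigma\rho\,\omega(p)\le g_p\le C\Lambda\rho\,\omega(p)\qquad\text{on }K.
\]
\end{lemma}

\begin{proof}
It suffices to consider a ball $B(x,r)\in\mathcal B$. Let $p\in F_i(\Gamma)$ with $|\Gamma|\le2L$. The interior of the ball misses some flat $F_i(\bar\Gamma)$ with $|\bar\Gamma|\le L$. By Lemma~\ref{lem:coords}, this flat passes within distance $3L\sigma\omega(p)$ of $p$. Hence $|p-x|\ge r-3L\sigma\omega(p)$, which gives $g_p\ge-12L\sigma\rho\,\omega(p)$.

For the upper bound, recall that $\omega(p)\ge T$. If $\rho<T$, then $|p-x|\lesssim\rho$, so $g_p\lesssim\rho^2=\Lambda\rho T\le\Lambda\rho\,\omega(p)$. If $\rho\ge T$, then $\Lambda=1$, $|x|\le4\rho$, $|p|\le6\rho$ and $|x|-r\le2T$. Thus
\[
g_p\le|p|^2+2|p||x|+(|x|-r)(|x|+r)\le14\rho|p|+12\rho T\lesssim\rho\,\omega(p).\qedhere
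\]
\end{proof}

Both bounds carry the factor $\omega(p)$. A single partition of $K$ therefore serves all contact points, although the noise has different sizes at different points.

Let $V_Q$ be the number of vertices of type $(T,\rho)$ in $Q$ if the outcome is regular, and $0$ otherwise.

\begin{lemma}\label{lem:cube}
$\E V_Q\le L^{O(1)}(\Lambda/\sigma)^{d/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $K$, with $D=d+1$, $\delta=L\sigma/(\Lambda+L\sigma)$ and $\kappa=L^{-8}$. This partitions $\mathcal B$ into at most $L^{O(1)}(\Lambda/\sigma)^{d/2}$ pieces. For a relevant point $q$, the function
\[
\frac{g_q+CL\sigma\rho\,\omega(q)}{C(\Lambda+L\sigma)\rho\,\omega(q)}
\]
takes values in $[0,1]$ on $K$, and is at most $\delta$ where $g_q\le0$. Hence, for $y,y'$ in the same piece,
\begin{equation}\label{eq:piece}
g_q(y)\le0\quad\Longrightarrow\quad g_q(y')\le g_q(y)+2CL^{-7}\sigma\rho\,\omega(q).
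\end{equation}

Fix a piece. Let $A_i$ consist of the matrices $\Gamma$ with $|\Gamma|\le L$ for which $F_i(\Gamma)$ is tangent to some ball of the piece. Let $W_i$ consist of the matrices for which $F_i(\Gamma)$ meets the interior of every ball of the piece. We verify the hypothesis of Lemma~\ref{lem:witness}.

Let $\Gamma\in A_i$, with $F_i(\Gamma)$ tangent at $p$ to a ball $B(x,r)$ of the piece, represented by $y$. Put $\tau=\sigma\omega(p)/L^6$. By~\eqref{eq:noise}, $\tau\le\rho/2$. Let $z$ be the point at distance $\tau$ from $p$ in the direction of $x$. Then $|\varphi_\Gamma(z)|\le2L\tau$ and $\omega(p)/2\le\omega(z)\le2\omega(p)$. Lemma~\ref{lem:coords}(3) gives a matrix $\Gamma'$ such that $z\in F_i(\Gamma')$ and $|\Gamma'-\Gamma|\le\theta=24/L^4$.

Let $\Gamma''$ be within distance $\eta=1/(8L^6)$ of $\Gamma'$. By Lemma~\ref{lem:coords}, the flat $F_i(\Gamma'')$ contains a point $q$ with $|q-z|\le\tau/4$. Then $|q-x|\le r-3\tau/4$, so $q$ is relevant, $\omega(q)\le2\omega(p)$, and
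\[
g_q(y)\le-\tfrac34\tau\rho=-\tfrac34L^{-6}\sigma\rho\,\omega(p).
\]
For large $n$, inequality~\eqref{eq:piece} shows that $g_q<0$ on the whole piece. Hence $\Gamma''\in W_i$.

By Lemma~\ref{lem:witness} with $s=L$, each piece contributes at most $L^{O(1)}$ vertices in expectation.
\end{proof}

\begin{corollary}\label{cor:large}
Large, non-remote vertices of regular outcomes contribute
\[
O\Bigl(\min\bigl\{\,n^{1+\eps}\sigma^{-\max\{k,(d-1)/2\}},\ \sigma^{-d}\log^{O(1)}n\,\bigr\}\Bigr)
\]
to the expected number of vertices.
\end{corollary}

\begin{proof}
These vertices have $\sigma/L^5<\rho\le R+2L$, so there are $O(\log^2n)$ types. Fix one. Its vertices lie within distance $O(\rho/\Lambda)$ of the origin, and so in $O(\Lambda^{-d})$ cubes. Lemma~\ref{lem:cube} bounds their expected number by $L^{O(1)}(\Lambda\sigma)^{-d/2}\le L^{O(1)}\sigma^{-d}$.

For the other bound, let $n_Q$ be the number of unperturbed flats within distance $8L^6\rho$ of $Q$. By~\eqref{eq:noise} and Lemma~\ref{lem:coords}, only the perturbations of these flats can define a vertex counted by $V_Q$. Each flat is counted by at most $L^{O(1)}\Lambda^{-k}$ of our cubes, so
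\[
\sum_Qn_Q\le L^{O(1)}\,n\Lambda^{-k}.
\]
By (K1), $V_Q\lesssim n_Q^{d+\eps}$. Take the geometric mean of this bound and Lemma~\ref{lem:cube}, with weights $1/d$ and $1-1/d$. This gives $\E V_Q\le L^{O(1)}n^{\eps/d}\,n_Q\,(\Lambda/\sigma)^{(d-1)/2}$, and therefore
\[
\sum_Q\E V_Q\le L^{O(1)}\,n^{1+\eps/d}\,\Lambda^{(d-1)/2-k}\,\sigma^{-(d-1)/2}.
\]
Maximizing over $\sigma/L^5\le\Lambda\le1$ proves the claim.
\end{proof}

\subsection{A matching construction, proving Theorems~\ref{thm:lines} and~\ref{thm:flats}}

The extremal input is the grid of $k$-flats in $\R^{k+1}$, which also underlies the worst-case construction in~\cite{Glisse}. We show that after perturbation, a slab of thickness $\sigma$ around it contains vertices at spacing about $\xi_0$, where $\xi_0$ is defined in~\eqref{eq:xi0}.

\begin{lemma}\label{lem:lower}
If $\sigma\ge C_0/n$, there are $n$ $k$-flats meeting the unit ball whose $\sigma$-perturbation has $\Omega(M)$ vertices in expectation.
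\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis, and let $n'=\lfloor n/(k+1)\rfloor$. For $1\le j\le k+1$, let $E_j$ be spanned by $e_1,\dots,e_{k+1}$ with $e_j$ omitted. Family $j$ consists of the flats $(i/n')e_j+E_j$, for $1\le i\le n'$. We repeat at most $k$ flats to obtain a list of length $n$.

Let $\rho=c_0\xi_0$, where $c_0\le1$ is a small positive constant. Then $\rho\le\sigma$ and $\sigma n(\rho/\sigma)^{d-k}=c_0^{d-k}$. Fix a point
\[
z\in S=[0,1]^{k+1}\times[0,\sigma]^{d-k-1}.
\]
We show that the interior of $B(z,2\rho)$ contains a vertex with probability $\Omega(1)$. This suffices, since there are $\Omega(\sigma^{d-k-1}/\rho^d)=\Omega(M)$ disjoint balls of radius $2\rho$ centered in $S$.

First, few flats meet $B(z,2\rho)$. A flat that meets it satisfies $|\varphi(z)|\le2\rho(1+|H|)$. Given $H$, the vector $\varphi(z)$ is Gaussian with covariance $\sigma^2I$ and mean $z^\perp-a-\sigma Hz^\parallel$. The offsets $a$ of one family are evenly spaced at distance $1/n'$, apart from the repetitions. For a fixed value of $H$, the corresponding densities therefore sum to $O(\sigma n\cdot\sigma^{-(d-k)})$ at every point. Integrating over $H$, the expected number of flats meeting the ball is $O(c_0^{d-k})$. We choose $c_0$ so that it is at most $1/2$.

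Next, we describe a stable vertex. Let $\nu_0=-e_1$, and $\nu_l=e_l$ for $1\le l\le d$. Put $j(l)=l$ for $1\le l\le k+1$, and $j(l)=1$ otherwise. The $d+1$ flats $\nu_l+E_{j(l)}$ are tangent to the unit sphere. At $(x,r)=(0,1)$, the functions $d(x,\nu_l+E_{j(l)})-r$ have the linearly independent gradients $(-\nu_l,-1)$. By the implicit function theorem, there is $\eps_0\in(0,1)$ with the following property: if the offsets and slopes of these flats change by at most $\eps_0$, they still have a common tangent ball in the interior of $B(0,2)$.

We say that a flat of family $j(l)$ \emph{plays role $l$} if
\[
|H|\le\eps_0\qquad\text{and}\qquad|\varphi(z)+\rho\nu_l|\le\eps_0\rho .
\]
In the coordinates $(x-z)/\rho$, the flat has offset $-\varphi(z)/\rho$ and slope $\sigma H$. Thus, if $d+1$ distinct flats play the $d+1$ roles and all other flats miss $B(z,2\rho)$, the interior of this ball contains a vertex.

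Each family has $\Omega(\sigma n)$ flats with $|a-z^\perp|\le\sqrt d\,\sigma$. For such a flat, given $|H|\le\eps_0$, the mean of $\varphi(z)$ has norm $O(\sigma)$. It therefore plays any given role of its family with probability $\Omega((\rho/\sigma)^{d-k})$. If $C_0$ is large, there are $\Omega((\sigma n)^{d+1})$ ways to assign distinct flats of this kind to the roles. For each assignment, the other flats independently miss the ball with probability at least $1/2$. At most $(d+1)!$ assignments succeed simultaneously, since a successful one uses exactly the flats that meet the ball. Hence the probability of a vertex is at least a constant times
\[
\bigl(\sigma n\,(\rho/\sigma)^{d-k}\bigr)^{d+1}=\Omega(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Irregular outcomes contribute $O(1)$. The upper bound then follows from Lemma~\ref{lem:remote} and Corollaries~\ref{cor:small} and~\ref{cor:large}. The lower bound is Lemma~\ref{lem:lower}.

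It remains to compare the terms. The product $M\sigma^d$ increases with $\sigma$, and equals $n^{m/(d-k)^2}$ at $\sigma=n^{-1/(d-k)}$. Hence $\sigma^{-d}\log^{O(1)}n=O(M)$ for $\sigma\ge n^{-1/(d-k)}$.

We also have $M=n\sigma^{-k}(n\sigma)^{k/(d-k)}$. If $2k\ge d-1$ and $\sigma\ge n^{-1+\eps}$, apply the upper bound with $\eps k/(d-k)$ in place of $\eps$. The first term of the minimum is then $O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
For $d=3$ and $k=1$, we have $M=n^{3/2}/\sqrt\sigma$ and $k=(d-1)/2=1$. Theorem~\ref{thm:flats} gives all three statements for the number $V$ of vertices. The perturbed lines are almost surely generic, so by (K3) the complexity of the diagram is $\Theta(V+n)$.
\end{proof}

\section{Examples and concluding remarks}

\paragraph{Example 1: a perturbed planar grid.}
Take $n/2$ evenly spaced lines in each of two perpendicular directions in a plane of $\R^3$. After perturbation, they fill a slab of thickness $\sigma$ over the unit square, at typical spacing $\xi_0=\sqrt{\sigma/n}$. The slab holds about $\sigma/\xi_0^3=n^{3/2}/\sqrt\sigma$ vertices. For constant $\sigma$, this is the order that Dwyer~\cite{Dwyer} found for uniformly random lines. For $\sigma=C_0/n$, the spacing is comparable to the thickness and the count is quadratic. By Theorem~\ref{thm:lines}, no input is asymptotically worse when $\sigma\ge n^{-1+\eps}$.

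\paragraph{Example 2: moving the lines by $1/n$.}
Apply Theorem~\ref{thm:lines} with $\sigma=1/(nL)$. By Markov's inequality, with constant probability the outcome is regular and the diagram has complexity $O(n^{2+\eps})$. Thus any $n$ lines meeting the unit ball can be given a near-quadratic diagram by changing each position and slope coordinate by at most $1/n$.

\paragraph{}
For lines in $\R^3$, and whenever $2k\ge d-1$, the bounds above match up to a factor $n^\eps$ for all $\sigma\ge C_0/n$. At the lower end of this range, $M$ is of order $n^{k+1}$, the size of the unperturbed grid. The method does not give tight bounds for $\sigma$ much smaller than $1/n$. For $2k<d-1$, it also does not locate the value of $\sigma$ below which the grid stops being extremal.

\end{document}
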